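# Lévy statistics of a quantum many-body heat engine from atom-atom correlations

Claude

*Autonomous unpublished manuscript*

## Abstract

The mean work of a sudden interaction-quench Otto cycle in a one-dimensional Bose gas is known to be set by the difference between the local pair correlations of the hot and cold states. We show that these two correlations also determine the asymptotic probability distribution of the work. The result is proved for all positive couplings, densities and temperatures. The work has infinite variance. For $N$ atoms it fluctuates on the scale $N^{2/3}$ and converges to a Lévy stable law of index $3/2$, whose width is set by the *sum* of the two correlations. A large engine exceeds its mean output, and its nominal efficiency, in two cycles out of three. The probability that a cycle delivers no work decays only as $N^{-1/2}$, with a prefactor that we find exactly.

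## 1 Introduction

Interacting quantum gases allow heat engines to be driven through the interaction strength alone. Chen *et al.* [1] studied a quasi-static cycle of this kind in the Lieb-Liniger gas [2]. Watson and Kheruntsyan [3] considered sudden quenches and expressed the mean work through Glauber's local correlation $g^{(2)}(0)$, which is known from Yang-Yang thermodynamics [4,5]. Their formula has since been extended to general interactions, with efficiency bounds [6], and to several control parameters [7,8].

These results concern averages. Work and efficiency also vary from cycle to cycle [9,10], and reliability is commonly measured by the ratio of the mean work to its standard deviation [11].

There are indications that contact interactions behave differently. The closest earlier work is that of Perfetto, Piroli and Gambassi [12], who followed a study of free bosons [13]. They quenched the Lieb-Liniger gas from the *noninteracting ground state*, for which exact Bethe overlaps are available. They found non-Gaussian fluctuations below the mean and an algebraic tail above it, whose exponent they obtained at vanishing density. Related short-distance physics produces the contact tail of the momentum distribution [14] and the $t^{3/2}$ Ramsey decay of an impurity [15]. The strokes of an engine start from interacting thermal states at finite density, where the overlap method does not apply.

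Here we obtain the work statistics for all such states. We prove an expansion of the generating function with an error bound uniform in $N$. From it we derive the limit law, both tails and the distribution of the efficiency. The proof does not use the Bethe ansatz.

## 2 The Otto cycle with energy measurements

The working fluid consists of $N\ge2$ bosons in a hard-wall box of length $L=N/\rho$, with
$$
\hat H(\chi)=-\frac{\hbar^2}{2m}\sum_j\partial_{x_j}^2+\chi\sum_{i<j}\delta(x_i-x_j).
$$
We set $k_B=1$, and write $\gamma=m\chi/\hbar^2\rho$ and $E_\rho=\hbar^2\rho^2/2m$. The integrated correlation of a canonical Gibbs state is $G=\int dx\,\langle\hat\Psi^\dagger\hat\Psi^\dagger\hat\Psi\hat\Psi\rangle$. Its bulk counterpart is $g\equiv g^{(2)}(0)=(2/\rho)\,\partial f/\partial\chi$, where $f$ is the Yang-Yang free energy per atom [4,5].

Fix $\chi_h>\chi_c>0$ and $T_h>T_c>0$. We take the cycle of Ref. [3] and measure the energy before and after each quench [9]:

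1. The gas thermalizes at $(\chi_h,T_h)$, and its energy is found to be $E_B$.
2. A sudden quench to $\chi_c$ gives energy $E_C$ and work $W_1=E_C-E_B$.
3. The gas thermalizes at $(\chi_c,T_c)$, and its energy is found to be $E_D$.
4. A sudden quench to $\chi_h$ gives energy $E_A$ and work $W_2=E_A-E_D$.

Thermalization is complete, so different quenches are independent. The net work is $W=W_1+W_2$, and $W<0$ is useful output. The heat intake is $Q_1=E_B-E_A$. The central formula of Ref. [3] is the mean
$$
\langle W\rangle=-\tfrac12(\chi_h-\chi_c)(G_h-G_c)\simeq-NE_\rho(\gamma_h-\gamma_c)(g_h-g_c).\tag{1}
$$

## 3 Work statistics from pair correlations

Consider first a single stroke.

**Theorem 1.** *Fix $\rho,T,\chi,\chi'>0$. Let $w$ be the work of a sudden quench $\chi\to\chi'$ from the Gibbs state at temperature $T$. There are $C,s_0>0$, independent of $N$, such that for $0\le s\le s_0$*
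$$
\Big|\ln\big\langle e^{-s(w-\langle w\rangle)}\big\rangle-Ks^{3/2}\Big|\le CNs^{5/3},\qquad K=\frac{\sqrt m\,(\chi'-\chi)^2\,G}{3\sqrt\pi\,\hbar}.\tag{2}
$$
*Moreover, $G=N\rho g+O(\sqrt N)$ with $g>0$, and the initial energy deviates from its mean by $O(\sqrt N)$ in probability.*

The proof is given in Appendices A–E. It represents the generating function by the collision time that atomic world lines accumulate in an imaginary-time window of length $s$. Two lines that have just met collide again for a time of order $\sqrt s$, which produces the power $3/2$. The main task is to show that many-body effects are smaller, uniformly in $N$. We do this by splitting the world lines into spatially disjoint clusters and proving that large clusters are exponentially rare.

Now let $W$ denote the total work of $M\ge1$ cycles, and put $\delta W=W-\langle W\rangle$. Let $K_h$ and $K_c$ be the constants (2) of the two strokes. Independence gives
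$$
\ln\langle e^{-s\,\delta W}\rangle=\mathcal K s^{3/2}\big[1+O(s^{1/6})\big],\qquad\mathcal K=M(K_h+K_c),\tag{3}
$$
uniformly in $N$ and $M$. For large $N$,
$$
\mathcal K\simeq\frac{2\sqrt2}{3\sqrt\pi}\,MN\,E_\rho^{3/2}(\gamma_h-\gamma_c)^2\,(g_h+g_c).\tag{4}
$$
Equations (3) and (4) are the counterpart of Eq. (1) for the fluctuations. Together with Eq. (1), they show that the work statistics determine $g_h$ and $g_c$ separately.

## 4 Reliability and efficiency

Let $S$ be the stable random variable defined by $\langle e^{-uS}\rangle=e^{u^{3/2}}$ for $u\ge0$. Up to scale and reflection, it has the map-Airy distribution [16]. The next two theorems are proved in Appendix F.

**Theorem 2.** *Fix the density, couplings and temperatures, and let $N\ge2$ and $M\ge1$ vary.*

*(a) If $MN\to\infty$, then $\delta W/\mathcal K^{2/3}\to S$ in distribution, and $\mathrm{Prob}(W<\langle W\rangle)\to2/3$.*

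*(b) If $x/\mathcal K^{2/3}\to\infty$, whether or not $MN$ stays bounded, then*
$$
\mathrm{Prob}(\delta W>x)=\frac{\mathcal K}{2\sqrt\pi\,x^{3/2}}\,[1+o(1)].\tag{5}
$$

*(c) If $x/\mathcal K^{2/3}\to\infty$ and $x/(MN)\to0$, then*
$$
\ln\mathrm{Prob}(\delta W<-x)=-\frac{4x^3}{27\,\mathcal K^2}\,[1+o(1)].\tag{6}
$$

### 4.1 Typical cycles

By Eq. (5), the variance of the work is infinite for every $N\ge2$. Measures of reliability based on the variance therefore carry no information about this engine. The actual relative spread is of order $(MN)^{-1/3}$, and adding atoms or cycles never makes the distribution Gaussian.

On the engine-accelerator boundary $g_h=g_c$ of Ref. [3], the mean work of a cycle is $O(\sqrt N)\ll N^{2/3}$. A single cycle on this boundary thus still delivers work with probability tending to $2/3$.

### 4.2 Failed cycles

In the engine regime, $g_h>g_c$, we may set $x=|\langle W\rangle|$ in Eq. (5). As $N\to\infty$ this gives
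$$
\mathrm{Prob}(W>0)\simeq\frac{\sqrt2}{3\pi}\sqrt{\frac{\gamma_h-\gamma_c}{MN}}\;\frac{g_h+g_c}{(g_h-g_c)^{3/2}}.\tag{7}
$$
Failures are only algebraically rare. To leading order, halving their probability takes four times as many atoms. Unusually large outputs, in contrast, are exponentially suppressed by Eq. (6).

### 4.3 Efficiency

Let $\eta=-W/Q_1$ be the efficiency of one cycle, and let $\bar\eta=-\langle W\rangle/\langle Q_1\rangle$ be the nominal value computed in Ref. [3].

**Theorem 3.** *If $g_h>g_c$ and $N\to\infty$, then*
$$
\frac{\langle Q_1\rangle\,(\bar\eta-\eta)}{\big[K_h+(1-\bar\eta)^{3/2}K_c\big]^{2/3}}\to S
$$
*in distribution. In particular, $\mathrm{Prob}(\eta>\bar\eta)\to2/3$.*

## 5 Summary and outlook

Two equilibrium numbers, $g_h$ and $g_c$, fix the mean work of the sudden-quench engine, its limit law and its failure probability. The formulas hold throughout the finite-temperature phase diagram, including the crossovers between asymptotic regimes.

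Our theorems concern the ideal sudden quench of the strictly one-dimensional model. The constants in the error terms are not explicit, and zero temperature and zero coupling are not covered. In an experiment, a ramp time $\Delta t$ and a transverse frequency $\omega_\perp$ should cut off the tail near $\hbar/\Delta t$ and $\hbar\omega_\perp$. We expect the predictions to apply when $\mathcal K^{2/3}$, or $x$ in Eq. (5), lies well below these energies. We have not analysed this crossover.

# Appendices

Appendix A introduces the world-line representation. Appendices B and C establish the cluster decomposition, and Appendix D treats short times. Appendices E and F complete the proofs. We set $\hbar=2m=1$, $\beta=1/T$ and $\Delta=\chi'-\chi$. Positive constants $C,c,\delta$ may change between lines and never depend on $N$, $n$ or $s$.

## A World lines

Let $h_t(x)=(4\pi t)^{-1/2}e^{-x^2/4t}$. Let $\mathsf w_{x,y}$ be the Brownian bridge measure on $[0,\beta]$, with generator $\partial_x^2$ and total mass $h_\beta(x-y)$. Configurations of $n$ lines $\omega_1,\dots,\omega_n$ carry the measure
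$$
\Lambda_n=\int_{x_1<\dots<x_n}dx\sum_{\pi\in S_n}\bigotimes_i\mathsf w_{x_i,x_{\pi(i)}}.
$$
The *range* of a configuration is the set of points visited by its lines. With time taken modulo $\beta$, define the collision local times
$$
A(\theta,s)=\sum_{i<j}\int_\theta^{\theta+s}\delta(\omega_i-\omega_j)\,dt,\qquad A=A(0,\beta).
$$
By the Feynman-Kac formula [17], the partition function $Z_{N,L}$ is the integral of $e^{-\chi A}\Lambda_N$ over configurations with range in $(0,L)$. Write $\langle\cdot\rangle$ for the normalized average. Then, for $0\le s<\beta$,
$$
\langle e^{-sw}\rangle=\frac{\mathrm{Tr}\,[e^{-s\hat H(\chi')}e^{-(\beta-s)\hat H(\chi)}]}{Z_{N,L}}=\langle e^{-\Delta A(0,s)}\rangle.\tag{A1}
$$
Also $\langle A\rangle=\beta G/2$ and $\langle w\rangle=\Delta G/2$.

Two operations preserve $\Lambda_n$, the range and $A$. One is a cyclic shift of time. The other is the *swap* of Karlin and McGregor [18], an involution that exchanges two given lines after their first meeting.

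The cycle expansion of the ideal Bose gas gives, for any $b>0$,
$$
\sum_n\zeta^n\!\int_{0<x_1<\dots<x_n<L}\sum_\pi\prod_ih_b(x_i-x_{\pi(i)})\,dx\le\exp\Big[L\sum_{j\ge1}\frac{\zeta^jh_{jb}(0)}{j}\Big].\tag{A2}
$$
Taking $\zeta$ small, the $n$th integral is at most $C^ne^{\epsilon L}$ for any prescribed $\epsilon>0$.

Let $\Lambda_n^0$ be $\Lambda_n$ modulo translations, with the leftmost point of the range placed at $0$. Let $\ell$ be the rightmost point. For translation-invariant $F\ge0$ and $p>0$,
$$
\int d\Lambda_n^0\,e^{-p\ell}F=p^2\int_0^\infty dL\,e^{-pL}\int d\Lambda_n\,F\,\mathbf 1\{\text{range}\subset(0,L)\}.\tag{A3}
$$
Combining (A2) and (A3), we find that for a constant $\Theta$,
$$
\int F\bigotimes_id\mathsf w_{x_i,y_i}\le\Theta\prod_ih_b(x_i-y_i)\ \ \text{for all }x,y\quad\Longrightarrow\quad\int d\Lambda_n^0\,e^{-p\ell}F\le C^n\Theta.\tag{A4}
$$

## B Large clusters are exponentially rare

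A *cluster* is a configuration whose range is an interval. Every configuration splits uniquely into clusters separated by gaps, and different clusters do not interact. For $p>0$ put
$$
\Omega_n=\frac1p\int d\Lambda_n^0\,e^{-\chi A-p\ell}=p\int_0^\infty e^{-pL}Z_{n,L}\,dL,
$$
and let $b_n$ be the contribution of single clusters to $\Omega_n$. Each gap integrates to $1/p$, so, with $\Omega_0=1$,
$$
\sum_n\Omega_n\zeta^n=\Big(1-\sum_nb_n\zeta^n\Big)^{-1}.\tag{B1}
$$
Thus $\Omega_n$ is supermultiplicative, and $b_1^n\le\Omega_n\le C^n$. The radius of convergence $z=z(p)$ of the left side is therefore finite and positive, and $\Omega_n\le z^{-n}$.

**Lemma 1.** *We have $b_nz^n\le Ce^{-\delta n}$.*

The strategy is modelled on pattern and renewal arguments for self-avoiding walks [19]. We show that a large cluster can be cut in many places, at a bounded cost per cut.

*Proof.* It suffices to consider large $n$.

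*Step 1: irregular clusters.* Let $d_i$ be the diameter of the range of $\omega_i$. For an integer $B$, call a cluster *regular* if
$$
\ell\ge n/B\qquad\text{and}\qquad\sum_i(1+d_i)^2\le Bn.
$$
The diameter of a bridge is at most $|x-y|$ plus a variable with Gaussian tails. Hence $\int e^{\alpha(1+d)^2}d\mathsf w_{x,y}\le Ch_{2\beta}(x-y)$ for small $\alpha>0$. By (A4), violations of the second condition contribute at most $C^ne^{-\alpha Bn}$ to $b_n$.

Clusters with $\ell<n/B$ contribute at most $Z_{n,L'}/p$, where $L'=n/B+1$. By (A2), $Z_{n,L'}\le C^ne^{-\beta E_0/2}$, where $E_0$ is the ground-state energy and $C$ is independent of $B$. Divide this box into $\lfloor n/2\rfloor$ Neumann cells, of length $l\simeq2/B$. At least $n/4$ disjoint pairs of atoms share a cell. Hence $E_0\ge ne_2/4$, where $e_2$ is the lowest two-atom energy in a cell, and $e_2\simeq\chi/l$ as $l\to0$.

We can therefore fix $B$ so large that irregular clusters contribute at most $(2z)^{-n}$.

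*Step 2: places to cut.* Put $D=4B^2$ and $J=4B^2(2D+1)$. Call an integer $y\in(D,\ell-D)$ *good* if every line visiting $y$ has diameter at most $D$, and at most $J$ lines meet the window $[y-D,y+D]$.

In a regular cluster, the first condition fails for at most $Bn/D=n/4B$ integers. The second fails for at most $(2D+1)Bn/J=n/4B$ integers. We can thus select $n_*=\lceil cn\rceil$ good points at mutual distances at least $2D+1$.

*Step 3: cutting.* Choose any $r$ of the selected points, $y_1<\dots<y_r$. The set of end points equals the set of starting points. So as many lines go from $(-\infty,y_j]$ to $(y_j,\infty)$ as go the opposite way. Two lines of opposite types must meet, and swapping them removes both crossings. At most $J$ swaps remove all crossings at $y_j$, and the lines involved stay inside the window of $y_j$.

The cut points now divide the lines, according to their starting points, into groups $0,\dots,r$. Each group is closed under the permutation and extends at most $D$ beyond its cut points. Translate group $j$ by $j(2D+1)$, so that the groups become disjoint. This does not increase $A$, and it increases $\ell$ by $r(2D+1)$. The new weight is therefore at least $e^{-pr(2D+1)}$ times the old one.

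*Step 4: counting.* Record the operation by a *code*. It consists of the numbers $k_j$ of lines starting in $(-\infty,y_j]$, together with the list of swaps. The interval between two consecutive windows is covered by unmodified lines that start between the two cut points. Hence different choices of points give different codes. For a fixed code, the operation is injective and preserves $\Lambda_n^0$.

Within each group, the part of the range outside the windows lies in one cluster. Every other cluster consists of lines that lay inside a window. The image therefore has at most $(J+1)r$ gaps. Given the image, the $k_j$ must label some of these gaps, which leaves at most $2^{(J+1)r}$ choices. The swaps at $y_j$ involve only labels in $(k_j-J,k_j+J]$, which leaves at most $(4J^2+1)^J$ choices per cut.

Summing over codes gives
$$
\binom{n_*}{r}b_n^{\rm reg}\le\Gamma^r\Omega_n,\qquad\Gamma=e^{p(2D+1)}\,2^{J+1}(4J^2+1)^J.
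$$
With $r=\lfloor n_*/(e\Gamma)\rfloor$ and $\binom{n_*}r\ge(n_*/r)^r$, we obtain $b_n^{\rm reg}\le e^{-r}z^{-n}$. ∎

By Lemma 1, $\sum b_n\zeta^n$ converges beyond $\zeta=z$, so (B1) forces $\sum b_nz^n=1$. Hence
$$
d\mathbb P=p^{-1}z^ne^{-\chi A-p\ell}\,d\Lambda_n^0,
$$
restricted to clusters and summed over $n$, is a probability measure. It is invariant under time shifts. We write $\mathbb E$ and $\|\cdot\|_q$ for its expectation and norms, and $\mathbb E[F;n]$ for the contribution of $n$-line clusters. Hölder's inequality and Lemma 1 give, for $F\ge0$ and $u>1$,
$$
\mathbb E[F;n]\le(Ce^{-\delta n})^{1-1/u}\,\mathbb E[F^u;n]^{1/u}.\tag{B2}
$$
By (A4), $\mathbb E[e^{p\ell/2};n]$ and $\mathbb E[e^{\chi A};n]$ are at most $C^n$. Taking $u$ large in (B2) shows that $\ell$ and $A$, like $n$, have finite exponential moments of small order.

## C The canonical ensemble

We first match the density. The implicit function theorem, applied to $\sum b_nz^n=1$, gives
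$$
\frac{d\ln z}{dp}=\frac{\mathbb E\ell+1/p}{\mathbb En},
$$
which is positive and continuous in $p$. As $p\to0$ we have $z\le1/b_1\to0$, so this derivative is unbounded. On the other hand, $z^{-n}\ge\Omega_n\ge e^{-pL}Z_{n,L}$ for all $n$ and $L$. Thus $\limsup_{p\to\infty}p^{-1}\ln z\le0$, and the derivative also takes arbitrarily small values. We fix $p$ so that it equals $1/\rho$.

Take independent clusters with law $\mathbb P$. Put $N_j=n_1+\dots+n_j$ and $k=\min\{j:N_j\ge N\}$, so that $k\le N$. Let $f_j$ be the density of a sum of $j$ independent exponential variables of mean $1/p$. Integrating over the $k+1$ empty intervals in the box gives, for every $L$ and every function $\Psi$ of the clusters,
$$
p\,z^Ne^{-pL}Z_{N,L}\,\langle\Psi\rangle=\mathbb E\Big[\Psi\,\mathbf 1\{N_k=N\}\,f_{k+1}\Big(L-\sum_{i\le k}\ell_i\Big)\Big].\tag{C1}
$$

**Lemma 2.** *For $L=N/\rho$, $\Psi\ge0$ and any $q>1$, we have $\langle\Psi\rangle\le C_q\|\Psi\|_q$.*

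*Proof.* Let $U$ be the right side of (C1) with $\Psi=1$. The walk $R_j=\sum_{i\le j}(\ell_i+1/p-n_i/\rho)$ has mean zero. On $\{N_k=N\}$, the argument of $f_{k+1}$ equals $k/p-R_k$. We use three facts [20]:

- By the renewal theorem, $\mathbb P(N_k=N)\to1/\mathbb En>0$, since $b_1>0$.
- By the law of large numbers, $k\ge N/(2\mathbb En)$ with probability tending to one.
- By Kolmogorov's inequality, $\max_{j\le N}|R_j|\le C\sqrt N$ outside an event of arbitrarily small probability, if $C$ is large.

On the intersection of these events, Stirling's formula gives $f_{k+1}\ge c/\sqrt N$. Thus $U\ge c/\sqrt N$ for large $N$, and hence for all $N$, because $U>0$.

Since $\sup f_{k+1}\le C/\sqrt k$, the canonical law has density at most
$$
C\sqrt{N/k}\le C\sup_j\sqrt{N_j/j}
$$
relative to the independent law. This variable has all moments, by Doob's inequality for the reversed martingale $N_j/j$. Hölder's inequality finishes the proof. ∎

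Put $a=\mathbb EA/\mathbb En>0$. For small $|t|$, optional stopping gives
$$
\mathbb E\,e^{t\sum_{i\le k}(A_i-an_i)}\le\big(\mathbb E\,e^{t(A-an)}\big)^N\le e^{CNt^2}.
$$
Insert this in (C1), with a box of any length $L'$, and use the bounds in the proof of Lemma 2. The result is
$$
\frac{Z_{N,L'}(\chi+t)}{Z_{N,L}(\chi)}\le C\exp\big[p(L'-L)-taN+CNt^2\big].\tag{C2}
$$

For $L'=L$ this reads $\langle e^{-t(A-aN)}\rangle\le Ce^{CNt^2}$. Hence $(A-aN)/\sqrt N$ has a uniformly bounded exponential moment, and $\langle A\rangle=aN+O(\sqrt N)$. It follows that, for small $|t|$,
$$
\langle e^{t(A-\langle A\rangle)}\rangle\le e^{CNt^2}.\tag{C3}
$$
For $|t|\sqrt N\le c$, this follows by Taylor expansion. For larger $|t|$, the prefactors are absorbed in the exponent.

Together with Jensen's inequality, (C3) gives $f(\chi+t)-f(\chi)=at/\beta+O(t^2)$ in the thermodynamic limit. Therefore $\rho g=2a/\beta>0$ and $G=N\rho g+O(\sqrt N)$.

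Finally, $\hat H(\chi)$ in a box of length $L$ is unitarily equivalent to $\sigma^2\hat H(\chi/\sigma)$ in a box of length $\sigma L$. With $\beta-t=\beta/\sigma^2$, Eq. (C2) gives $\langle e^{t(\hat H-e_*N)}\rangle\le Ce^{CNt^2}$ for a constant $e_*$ and small $|t|$. This proves the last sentence of Theorem 1.

## D Short imaginary times

For one cluster, define
$$
\mu=\sup_\theta A(\theta,s),\qquad\xi_t=\int_0^sA(t,v)\,dv,\qquad I=\int_0^\beta(\xi_t-\kappa s^{3/2})\,dA_t,
$$
where $dA_t$ is the collision measure and $\kappa=2/(3\sqrt{2\pi})$.

**Lemma 3.** *For every finite $q\ge1$ and every $\epsilon>0$, as $s\to0$,*
$$
\|\mu\|_q=O(s^{1/2-\epsilon}),\qquad\|I\|_q=O(s^{7/4-\epsilon}).
$$

*Proof.* By time-shift invariance it suffices to treat $\theta,t\in[0,\beta/2]$. The functionals then depend only on times up to $3\beta/4$.

Let $\mathbb E_x$ refer to independent Brownian motions started at $x_1,\dots,x_n$. For any such functional $F\ge0$, the Cauchy-Schwarz inequality gives
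$$
\int F\bigotimes_id\mathsf w_{x_i,y_i}=\mathbb E_x\Big[F\prod_ih_{\beta/4}\big(\omega_i(3\beta/4)-y_i\big)\Big]\le C^n(\mathbb E_xF^2)^{1/2}\prod_ih_{2\beta}(x_i-y_i).
$$
Apply this to $F^{qu}$ and use (A4). Then use (B2), with $u$ so large that the exponential decay beats $C^{n/u}$. We obtain
$$
\|F\|_q\le C\sum_ne^{-\delta n}\sup_x\big(\mathbb E_xF^{2qu}\big)^{1/(2qu)}.
$$
It is therefore enough to prove the bounds for free Brownian motions, in every $L^r$, uniformly in $x$, and up to powers of $n$. We write $\lesssim$ for such bounds and let $\epsilon$ change between lines.

For a pair $\alpha=(i,j)$, let $r_\alpha=\omega_i-\omega_j$, and let $\mathcal L^\alpha$ be its local time at zero. Then $\mathcal L^\alpha_\beta\lesssim1$. Divide time into blocks of length $s$. By scaling, the local time in one block is $\lesssim\sqrt s$. There are $O(1/s)$ blocks and $r$ is arbitrary, so $\mu\lesssim s^{1/2-\epsilon}$.

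Next write $\xi_t=\sum_\alpha\xi_t^\alpha$ and $dA_t=\sum_\alpha d\mathcal L^\alpha_t$. The at most $n^4$ terms in $I$ are of two kinds.

*Same pair.* Starting from $r_\alpha=0$,
$$
\mathbb E_x\,\xi_0^\alpha=\int_0^sdv\int_0^v\frac{dt}{\sqrt{8\pi t}}=\kappa s^{3/2}.
$$
Let $I_j$ be the integral of $(\xi_t^\alpha-\kappa s^{3/2})\,d\mathcal L_t^\alpha$ over block $j$. The measure $d\mathcal L^\alpha$ is supported on the zeros of $r_\alpha$. By the strong Markov property, $I_j$ has conditional mean zero given the past up to the start of its block. It is determined by the end of the next block. The even and the odd $I_j$ thus form two martingale difference sequences. Since
$$
\sum_jI_j^2\le\mathcal L_\beta^\alpha\,\mu\,(s\mu+\kappa s^{3/2})^2,
$$
Burkholder's inequality gives $|\sum_jI_j|\lesssim s^{7/4-\epsilon}$.

*Different pairs $\alpha\ne\alpha'$.* Put $\varrho=s^{1/2-\epsilon}$. Outside an event whose probability is smaller than any power of $s$, $r_{\alpha'}$ varies by at most $\varrho$ in every window of length $s$. In that case
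$$
\int\xi_t^{\alpha'}d\mathcal L_t^\alpha\le s\mu\Phi,\qquad\Phi=\int_0^\beta\mathbf 1\{|r_{\alpha'}(t)|\le\varrho\}\,d\mathcal L_t^\alpha.
$$
The process $(r_\alpha,r_{\alpha'})$ is a nondegenerate planar Brownian motion, even when the pairs share a line. Hence
$$
\sup_x\mathbb E_x\Phi\le C\int_0^\beta\min(t^{-1/2},\varrho/t)\,dt\le C\varrho\ln(1/\varrho).
$$
Khas'minskii's bound for additive functionals [21] states that $\mathbb E_x\Phi^r\le r!\,(\sup_x\mathbb E_x\Phi)^r$. These terms are therefore $\lesssim s^{2-\epsilon}$. The exceptional event is negligible by Hölder's inequality. ∎

## E Proof of Theorem 1

Each cluster can be shifted in time independently of the others without changing the weight. Equation (A1) therefore becomes
$$
\langle e^{-sw}\rangle=\Big\langle\prod_i\phi_i\Big\rangle,\qquad\phi=\frac1\beta\int_0^\beta e^{-\Delta A(\theta,s)}\,d\theta,\tag{E1}
$$
with one factor for each cluster. Define
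$$
\lambda=(\Delta s-\kappa\Delta^2s^{3/2})/\beta,\qquad\psi=\ln\phi+\lambda A.
$$
Choose $q>1$. If $\Delta<0$, require also $q^4|\Delta|<\chi$, which is possible because $\chi'>0$. We claim that
$$
\|e^{q|\psi|}-1\|_q\le Cs^{5/3}.\tag{E2}
$$

On the event $|\Delta|\mu\le1$, use the identities
$$
\int_0^\beta A(\theta,s)\,d\theta=sA,\qquad\int_0^\beta A(\theta,s)^2\,d\theta=2\int_0^\beta\xi_t\,dA_t.
$$
They show that $\psi$ is bounded there, and Taylor expansion gives
$$
\psi=\Delta^2I/\beta+O(sA\mu^2+s^2A^2).
$$
Lemma 3 then yields (E2) on this event.

By Lemma 3, the complementary event has probability smaller than any power of $s$. It thus suffices to bound $\mathbb E\,e^{q^3|\psi|}$ uniformly for small $s$. If $\Delta\ge0$, Jensen's inequality gives $|\psi|\le CsA$, which is enough.

If $\Delta<0$, then $|\psi|\le\ln\phi+CsA$, and it is enough to bound $\mathbb E\phi^{q^4}\le\mathbb E\,e^{q^4|\Delta|A(0,s)}$. Let $\Omega_n^{(0)}\le C^n$ denote $\Omega_n$ at zero coupling. Using (A3), and Hölder's inequality for the trace and then for the $L$ integral, we find
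$$
\begin{aligned}
\mathbb E[e^{\chi A(0,s)};n]&\le z^np\int_0^\infty dL\,e^{-pL}\,\mathrm{Tr}\big[e^{-s\hat H(0)}e^{-(\beta-s)\hat H(\chi)}\big]\\
&\le z^n\big(\Omega_n^{(0)}\big)^{s/\beta}\,\Omega_n^{1-s/\beta}\le C^{sn}.
\end{aligned}
$$
Now apply (B2) with $u=\chi/(q^4|\Delta|)>1$. The resulting series in $n$ converges uniformly for small $s$. This proves (E2).

Expanding the product and using independence gives
$$
\Big\|\prod_{i\le N}e^{q|\psi_i|}-1\Big\|_q\le(1+Cs^{5/3})^N-1.
$$
Apply Lemma 2, together with $1+C(e^x-1)\le e^{Cx}$ for $C\ge1$ and $x\ge0$. We obtain
$$
\ln\big\langle e^{q\sum_i|\psi_i|}\big\rangle\le CNs^{5/3}.\tag{E3}
$$

By (E1),
$$
\ln\langle e^{-sw}\rangle=-\lambda\langle A\rangle+\ln\big\langle e^{-\lambda(A-\langle A\rangle)+\sum_i\psi_i}\big\rangle.
$$
The last term is at most $CNs^{5/3}$, by Hölder's inequality, (C3) and (E3). It is at least $-CNs^{5/3}$, by Jensen's inequality and (E3). Finally,
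$$
-\lambda\langle A\rangle=-s\langle w\rangle+\frac{\Delta^2G}{3\sqrt{2\pi}}\,s^{3/2}.
$$
Restoring units gives Eq. (2). ∎

## F Proofs of Theorems 2 and 3

We have $G>0$ for each $N\ge2$, and $G/N\to\rho g>0$. Thus $\mathcal K$ is comparable to $MN$, and Eq. (3) follows from Theorem 1.

We use the following continuity theorem. If the transforms $\int e^{-uy}d\nu_j$ of finite positive measures on $\mathbb R$ converge to that of a finite measure $\nu$ for every $u\ge0$, then $\nu_j\to\nu$ weakly. Indeed, Curtiss's theorem [22], applied to the normalized measures $e^{-y}\nu_j$, gives vague convergence, and $u=0$ gives convergence of the total masses.

*Part (a).* Put $s=u\mathcal K^{-2/3}$ in Eq. (3). The transform tends to $e^{u^{3/2}}$, which proves convergence to $S$. For $t>0$, the characteristic function of $S$ is $\exp[-(1+i)t^{3/2}/\sqrt2]$. Fourier inversion gives
$$
\mathrm{Prob}(S<0)=\frac12+\frac2{3\pi}\int_0^\infty e^{-v}\,\frac{\sin v}v\,dv=\frac23.
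$$

*Part (b).* Let $\nu$ be the law of $\delta W/x$, divided by $\mathcal Kx^{-3/2}$. Equation (3) gives $\int(e^{-uy}-1)\,d\nu\to u^{3/2}$. Taking a second difference in $u$,
$$
\begin{aligned}
\int e^{-uy}(1-e^{-y})^2\,d\nu&\to u^{3/2}-2(u+1)^{3/2}+(u+2)^{3/2}\\
&=\frac3{4\sqrt\pi}\int_0^\infty e^{-uy}(1-e^{-y})^2\,y^{-5/2}\,dy.
\end{aligned}
$$
The finite measures $(1-e^{-y})^2\nu$ therefore converge weakly. Integrating the bounded function $\mathbf 1\{y>1\}(1-e^{-y})^{-2}$ gives $\nu((1,\infty))\to1/(2\sqrt\pi)$, which is Eq. (5).

*Part (c).* Put $v=x^3/\mathcal K^2\to\infty$ and $s=u(x/\mathcal K)^2\to0$. Equation (3) gives
$$
v^{-1}\ln\langle e^{uv(-\delta W/x)}\rangle\to F(u)=u^{3/2},\qquad u>0.
$$
For a differentiable, strictly convex limit $F$, the Plachky-Steinebach theorem [23] gives $v^{-1}\ln\mathrm{Prob}(-\delta W/x>F'(u))\to F(u)-uF'(u)$. At $u=4/9$ we have $F'=1$, and the limit is $-4/27$. ∎

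*Theorem 3.* The Clausius inequality gives $\langle Q_1\rangle\ge|\langle W\rangle|/(1-T_c/T_h)$. Hence $0<\bar\eta<1$ and $\langle Q_1\rangle\ge cN$ for large $N$. With $\delta$ denoting deviation from the mean,
$$
Q_1(\bar\eta-\eta)=\delta W_1+(1-\bar\eta)\,\delta W_2+\bar\eta\,\delta(E_B-E_D).
$$
The last term is $O(\sqrt N)$ in probability, by Theorem 1. The first two are independent. By Eq. (2), the logarithm of the generating function of their sum is $[K_h+(1-\bar\eta)^{3/2}K_c]s^{3/2}+O(Ns^{5/3})$. Since $Q_1/\langle Q_1\rangle\to1$ in probability, the argument of part (a) completes the proof. ∎
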